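\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\ga{\gamma}
\def\GL{{\rm GL}}
\def\OF{{\mathcal O}_F}
\def\PF{\varpi}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Test vectors for trilinear forms, by descent on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite extension of $\Q_p$, $\OF$ is its ring of integers and $\PF$ is a uniformizer. Put
$$G=\GL_2(F), \qquad K=\GL_2(\OF), \qquad \ga=\begin{pmatrix}\PF & 0\\ 0 & 1\end{pmatrix}.$$
Consider irreducible admissible representations $V_1$, $V_2$, $V_3$ of $G$, of infinite dimension, whose central characters have trivial product, and call $v_1$, $v_2$, $v_3$ their new vectors. A {\it test vector} for a $G$-invariant linear form $\ell$ on $V_1\otimes V_2\otimes V_3$ is a vector on which $\ell$ does not vanish. The subject begins with two results of Prasad, which we recall for context only.

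\begin{theo}\label{existence} (Prasad, \cite{P})
The $G$-invariant linear forms on $V_1\otimes V_2\otimes V_3$ make up a space of dimension $0$ or $1$. The dimension is $1$ as soon as one of the $V_i$ is a principal series.
\end{theo}

\begin{theo}\label{spherical} (Prasad, Theorem 1.3 of \cite{P})
If $V_1$, $V_2$ and $V_3$ are unramified and $\ell\neq0$, then $\ell(v_1\otimes v_2\otimes v_3)\neq 0$.
\end{theo}

Keep $V_1$ and $V_2$ unramified, and let $V_3$ have conductor $n\geq1$. Now $\ell$ kills $v_1\otimes v_2\otimes v_3$, because $V_3$ carries no non-zero $K$-invariant linear form. Gross and Prasad (Remark 7.5 of \cite{GP}) proposed to translate $v_1$, and Nyssen (Theorem 5 of \cite{N}) proved that $\ga^{-n}v_1\otimes v_2\otimes v_3$ is indeed a test vector. This note gives a short proof of her theorem, restated below as Theorem \ref{main}.

\bigskip
Earlier approaches build a model of $\ell$ and compute in it. The proof in \cite{N} goes through Prasad's exact sequence for $V_1\otimes V_2$, the vanishing of an ${\rm Ext}^1$, Waldspurger's multiplicity one theorem, the Gross--Prasad test vector for the split torus, and explicit formulas in the induced models; it needs additional arguments when $n=1$. Dimitrov and Nyssen \cite{DN} carry this method to many more triples. With subconvexity in view, Hu \cite{H} evaluates the integral of a product of three matrix coefficients, when one conductor is large enough compared with the other two. One can also work with Rankin--Selberg integrals and explicit Whittaker functions, as in \cite{HMN} and \cite{J}. These integrals yield exact values, which we do not seek.

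The proof given here uses no model of $\ell$, involves no computation, and is the same for all $n$ and all $V_3$. We take the least $m$ for which $\ell$ is non-zero on $\ga^{-m}v_1\otimes v_2\otimes V_3$, and show by averaging that $m$ could be lowered if it were larger than $n$. Apart from the existence and uniqueness of new vectors, which the statement presupposes, we quote only the Cartan decomposition and the existence of the Kirillov model.

\bigskip
Several ingredients come from earlier work. Lemma \ref{old} is part of Casselman's theory \cite{C}; we include a proof, which is the standard local version of an argument of Atkin and Lehner (see also \cite{D}). The linear forms $\psi_m$ of Section \ref{down} appear in \cite{N}, where their vanishing for $m<n$ is used. The picture on the tree mentioned after the proof is that of Section 1.2 of \cite{DN}, where it is credited to Prasad. Induction along a Cartan decomposition is familiar for periods of unramified representations; see for instance Section 3.1 of \cite{G}. The contribution of this note is the descent of Section \ref{down}, which to our knowledge is new.

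\section{Statement of the result}

\subsection{About averages}

For a subgroup $H$ of $G$, we write $V^H$ for the space of $H$-fixed vectors in a representation $V$.

\begin{lemma}\label{average}
Let $\ell$ be a $G$-invariant linear form on $V_1\otimes V_2\otimes V_3$ and let $H$ be a compact open subgroup of $G$. If two of the vectors $w_1$, $w_2$, $w_3$ are fixed by $H$, the remaining one can be replaced by an $H$-fixed vector without changing $\ell(w_1\otimes w_2\otimes w_3)$.
\end{lemma}

{\it Proof}: say $w_1$ and $w_2$ are fixed. Then $\ell(w_1\otimes w_2\otimes hw_3)=\ell(w_1\otimes w_2\otimes w_3)$ for all $h\in H$. Replace $w_3$ by the mean of its $H$-orbit, which is finite. $\hfill\Box$

\subsection{New vectors}\label{new}

For $m\geq0$, let $I_m=K\cap\ga^{-m}K\ga^m$ be the group of matrices in $K$ whose lower left entry lies in $\PF^m\OF$. Let $V$ be an irreducible admissible representation of $G$, of infinite dimension and with unramified central character. By Theorem 1 of \cite{C}, there is a least $n\geq0$ with $V^{I_n}\neq0$, and $V^{I_n}$ is a line. One calls $n$ the conductor of $V$, and the non-zero elements of this line its new vectors. Conductor $0$ means that $V$ is unramified.

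\subsection{The main result}

Let $V_1$, $V_2$, $V_3$ be as in the introduction, with $V_1$ and $V_2$ unramified. The three central characters have trivial product, so all of them are unramified and Section \ref{new} applies to each $V_i$.

\begin{theo}\label{main} (Nyssen for $n\geq1$, Prasad for $n=0$)
Suppose that $V_1$ and $V_2$ are unramified and that $V_3$ has conductor $n\geq0$. Then every non-zero $G$-invariant linear form $\ell$ on $V_1\otimes V_2\otimes V_3$ satisfies
$$\ell(\ga^{-n}v_1\otimes v_2\otimes v_3)\neq0 .$$
\end{theo}

Section \ref{up} recalls a classical fact about a single representation. The theorem is proved in Section~\ref{down}.

\section{Going up from the new vector}\label{up}

\begin{lemma}\label{old} (Casselman)
Let $V$ be as in Section \ref{new}, with conductor $n$ and new vector $v$. For every $m\geq0$, the space $V^{I_m}$ is spanned by the vectors $\ga^{-k}v$ with $0\leq k\leq m-n$.
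\end{lemma}

{\it Proof}: these vectors are fixed by $I_m$, since $\ga^kI_m\ga^{-k}\subset I_n$. For $m\leq n$ the lemma holds by the definition of $n$ and $v$. By induction, it remains to show that
$$V^{I_m}\subset\C v+\ga^{-1}V^{I_{m-1}} \qquad {\rm for}\quad m>n .$$

Fix a character $\theta$ of $F$ which is trivial on $\OF$ but not on $\PF^{-1}\OF$. The Kirillov model (Section 2 of \cite{JL}) realizes $V$ as a space of functions $w:F^*\rightarrow\C$ in such a way that
$$\Bigl(\begin{pmatrix}a & b\\ 0 & 1\end{pmatrix}w\Bigr)(x)=\theta(bx)\,w(ax).$$
In particular, $w$ is fixed by the group $U=\left(\begin{smallmatrix}1 & \OF\\ 0 & 1\end{smallmatrix}\right)$ if and only if it is supported in $\OF$.

Let $w\in V^{I_m}$. It is supported in $\OF$ and constant on $\OF^*$. If $w(1)=0$, then $\ga w:x\mapsto w(\PF x)$ is still supported in $\OF$, hence fixed by $U$. It is also fixed by $\ga I_m\ga^{-1}$, which contains the lower triangular matrices of $I_{m-1}$. By row and column operations, these matrices and $U$ generate $I_{m-1}$. Thus
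\begin{equation}\label{lower}
w\in V^{I_m}\quad{\rm and}\quad w(1)=0 \qquad\Longrightarrow\qquad \ga w\in V^{I_{m-1}} .
\end{equation}

If $v(1)$ were $0$, then (\ref{lower}) with $m=n+1$ would make $\ga v$ a non-zero multiple of $v$. The support of $v$, a non-empty subset of $\OF\setminus\{0\}$, would be stable under division by $\PF$, which is absurd. So we may assume $v(1)=1$. For any $w\in V^{I_m}$, applying (\ref{lower}) to $w-w(1)v$ gives $w\in\C v+\ga^{-1}V^{I_{m-1}}$. $\hfill\Box$

\section{Going down to the conductor}\label{down}

\subsection{From $\ell$ to a minimal level}

Let $\ell$ be as in Theorem \ref{main}. For $m\geq0$, define a linear form on $V_3$ by
$$\psi_m(w)=\ell(\ga^{-m}v_1\otimes v_2\otimes w).$$
These forms are not all zero. Indeed, $V_1$ and $V_2$ are spanned by the translates of $v_1$ and $v_2$, and $\ell$ is invariant, so $\ell(gv_1\otimes v_2\otimes w)\neq0$ for some $g\in G$ and $w\in V_3$. The Cartan decomposition gives $g=zh\ga^{-m}h'$ with $z$ central, $h,h'\in K$ and $m\geq0$. Since $z$ acts by a scalar and $K$ fixes $v_1$ and $v_2$, we get $\psi_m(h^{-1}w)\neq0$.

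From now on, $m$ is the {\it least} integer $\geq0$ with $\psi_m\neq0$. Then, for all $w\in V_3$,
\begin{equation}\label{zero}
\ell(\ga^{-i}v_1\otimes\ga^{-j}v_2\otimes w)=\psi_{i-j}(\ga^jw)=0 \qquad{\rm whenever}\quad 0\leq i-j<m .
\end{equation}

\subsection{From the minimal level to the test vector}

We apply Lemmas \ref{average} and \ref{old} three times, once in each factor.

\medskip
The group $I_m$ fixes $\ga^{-m}v_1$ and $v_2$, so $\psi_m$ is non-zero on $V_3^{I_m}$. Hence there is an integer $k$ with $0\leq k\leq m-n$ and
\begin{equation}\label{nonzero}
\ell(\ga^{-m}v_1\otimes v_2\otimes\ga^{-k}v_3)\neq0 .
\end{equation}

Suppose that $k<m-n$. Then $m\geq1$, and $I_{m-1}$ fixes $v_2$ and $\ga^{-k}v_3$. So (\ref{nonzero}) remains true with the first vector replaced by some element of $V_1^{I_{m-1}}$. This space is spanned by the $\ga^{-i}v_1$ with $0\leq i\leq m-1$, which contradicts (\ref{zero}).

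\medskip
Suppose that $k>0$. Then $m\geq1$, and $\ga^{-1}I_{m-1}\ga$ fixes $\ga^{-m}v_1$ and $\ga^{-k}v_3$. So (\ref{nonzero}) remains true with the second vector replaced by some element of $\ga^{-1}V_2^{I_{m-1}}$. This space is spanned by the $\ga^{-j}v_2$ with $1\leq j\leq m$, which again contradicts (\ref{zero}).

\medskip
Therefore $k=0$ and $m=n$, and (\ref{nonzero}) reads $\ell(\ga^{-n}v_1\otimes v_2\otimes v_3)\neq0$. Theorem \ref{main} is proved. $\hfill\Box$

\vskip1cm
\noindent{\bf NB:} on the tree of $G$, label by $i$ the vertex fixed by $\ga^{-i}K\ga^i$. The three vectors in (\ref{nonzero}) sit at the vertex $m$, at the vertex $0$, and on the path $[k,k+n]$. An end of $[0,m]$ reached by only one of them can be averaged away. By minimality the path must reach both ends.

\bigskip
\noindent{\bf NB:} exchanging $V_1$ and $V_2$ shows that $\ell(v_1\otimes\ga^{-n}v_2\otimes v_3)\neq0$ too. Moreover, the uniqueness of $\ell$ was never used. For the triples considered here it follows from Theorem \ref{main}, which says that $\ell\mapsto\ell(\ga^{-n}v_1\otimes v_2\otimes v_3)$ is injective on the space of invariant forms.

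\end{document}
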